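\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}

\title{The invariant subset problem for Fréchet spaces without a continuous norm}
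\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a separable Fréchet space without a continuous norm carries an
operator without non-trivial closed invariant subspaces if and only if it is not
isomorphic to the product of $\omega$ and a space with a continuous norm. In that
case it even carries an automorphism $T$ such that every non-zero vector has a
dense orbit under $T$ and under $T^{-1}$. No basis is assumed. In particular, the
invariant subset problem has a negative solution for $C^\infty(\R)$. We also show
that the theorem does not extend to all non-normable spaces: there is a nuclear
Köthe space with a continuous norm on which every operator has a non-trivial
closed invariant subspace.
\end{abstract}

\textit{Hypercyclic vectors} $\cdot$
\textit{Space of smooth functions} $\cdot$
\textit{Köthe spaces}

\section{Introduction}
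Let $T$ be a continuous linear operator on a real or complex Fréchet space $X$. A
non-empty closed set $H\subset X$ is invariant for $T$ if $T(H)\subset H$, and it
is non-trivial if it differs from $\{0\}$ and from $X$. The invariant subspace
problem for $X$ asks whether each operator on $X$ has a non-trivial invariant
linear subspace. The invariant subset problem asks the same about arbitrary closed
sets. A counterexample to the second problem is an operator for which every
non-zero vector is hypercyclic, that is, has a dense orbit.

Banach space operators without non-trivial invariant subspaces were found by
P.~Enflo \cite{Enflo} and C.~Read \cite{Read84,Read85}, and Read \cite{Read88}
went on to construct an operator on $\ell_1$ without non-trivial invariant
subsets. Counterexamples on the Hilbert space have recently been announced; see the
account in \cite{BCNV}. On the other hand, every operator on the Banach space of
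S.~Argyros and R.~Haydon \cite{AH} has a non-trivial invariant subspace.

For non-normable spaces with a continuous norm, the first counterexample is due to
A.~Atzmon \cite{Atzmon}. M.~Goliński \cite{Gol12,Gol13} carried Read's method over
to classical spaces and solved the invariant subset problem for the space $s$ of
rapidly decreasing sequences. Q.~Menet \cite{Menet18} solved it for a large class
of spaces with a Schauder basis and a continuous norm, including $H(\C)$.

A space without a continuous norm is of one of two types, according to the kernels
$Z_1\supset Z_2\supset\cdots$ of an increasing fundamental sequence of seminorms.
\begin{itemize}
\item All but finitely many quotients $Z_k/Z_{k+1}$ are finite-dimensional.
Equivalently, $X$ is the product of the space $\omega$ of all sequences and a space
with a continuous norm. Then each operator on $X$ has a non-trivial invariant
subspace \cite{Menet18}.
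\item Infinitely many of these quotients are infinite-dimensional. M.~Goliński and
A.~Przestacki \cite{GP} constructed an operator without non-trivial invariant
subspaces on one such space, $C^\infty(\R)\cong s^\N$. Menet \cite{Menet21} then
obtained such an operator on every space of this type which has a Schauder basis.
\end{itemize}

In this paper we settle both problems for all Fréchet spaces without a continuous
norm. We show that every separable space of the second type has an automorphism $T$
such that each non-zero vector is hypercyclic for $T$ and for $T^{-1}$
(Theorem~\ref{thm:main}). This improves the theorem of \cite{Menet21}, and hence
that of \cite{GP}, in three ways: no basis is needed, invariant subsets are excluded
along with invariant subspaces, and the operator is invertible. As far as we know,
no operator without non-trivial invariant subsets was known on any Fréchet space
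without a continuous norm.

These results suggest that the spaces of the first type might be the only separable
non-normable Fréchet spaces on which every operator has a non-trivial invariant
subspace. We disprove this. Theorem~\ref{thm:kothe} gives an explicit nuclear Köthe
space with a continuous norm which has this property; we know of no earlier
non-normable separable example with a continuous norm. We do not obtain a
classification of the spaces with a continuous norm.

\section{Preliminaries}
We write $\N=\{1,2,\ldots\}$ and $\K$ for the scalar field, $\R$ or $\C$.
Polynomials have coefficients in $\K$. Operators are linear and continuous, and an
automorphism is a bijective operator. For $f\in X'$ and $v\in X$, the operator
$x\mapsto f(x)v$ is denoted by $f\otimes v$. Our reference for Fréchet spaces is
\cite{MV}.

\subsection{Seminorms and their kernels}
Let $(\|\cdot\|_k)_{k\in\N}$ be an increasing fundamental sequence of seminorms on a
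Fréchet space $X$. Put $Z_0=X$ and $Z_k=\{x:\|x\|_k=0\}$. We are interested in the
condition
\begin{equation}\label{eq:kernels}
 \dim Z_k/Z_{k+1}=\infty\quad\text{for infinitely many }k.
\end{equation}
The following is \cite[Theorem 2.1]{Menet18} together with the discussion after its
proof.

\begin{theorem}[Menet]\label{thm:menet}
A Fréchet space $X$ without a continuous norm fails \eqref{eq:kernels} if and only
if it is isomorphic to $\omega\times Y$ for a Fréchet space $Y$ with a continuous
norm. In this case every operator on $X$ has a non-trivial invariant subspace.
\end{theorem}

Until the end of Section~\ref{sec:cyclic}, $X$ is a separable Fréchet space
satisfying \eqref{eq:kernels}. After passing to a subsequence of the seminorms and
multiplying the $k$-th one by $k$, we may assume that
\begin{equation}\label{eq:allkernels}
 \dim Z_k/Z_{k+1}=\infty\quad\text{for every }k\geq0,
\end{equation}
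and that the unit balls of the seminorms form a basis of neighborhoods of zero.

For $f\in X'$, an operator $A$ on $X$ and $k\in\N$ we define two numbers in
$[0,\infty]$:
\[
 \|f\|_k^*=\sup\{|f(x)|:\|x\|_k\leq1\},\qquad
 [A]_k=\sup\{\|Ax\|_k:\|x\|_{k+1}\leq1\}.
\]
The first one is non-increasing in $k$, and the second one is subadditive in $A$. If
$[A]_k<\infty$, then $\|Ax\|_k\leq[A]_k\|x\|_{k+1}$ for all $x\in X$.

\subsection{Finite rank projections}
\begin{definition}
Let $P$ be a finite rank projection on $X$. An operator $S$ is carried by $P$ if
$S-I=P(S-I)P$, that is, if $S$ maps $PX$ into itself and is the identity on
$\ker P$. A projection $\widehat P$ extends $P$ if $P\widehat P=\widehat PP=P$. A
finite biorthogonal system $(v_i,g_i)$ in $X\times X'$ is disjoint from $P$ if
$Pv_i=0$ and $g_iP=0$ for all $i$.
\end{definition}
If $(v_i,g_i)$ is disjoint from $P$, then $P+\sum_ig_i\otimes v_i$ is a projection
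which extends $P$.

\begin{lemma}\label{lem:proj}
Let $S-I$ have finite rank, and let $y\in X$ and $f\in X'$. Then $S$ is carried by a
non-zero finite rank projection $P$ with $Py=y$ and $fP=f$.
\end{lemma}
\begin{proof}
Write $S-I=\sum_if_i\otimes y_i$ and let $F_0$ be the span of $f$ and the $f_i$.
Choose a finite-dimensional subspace $E\neq\{0\}$ which contains $y$ and the $y_i$
and for which the restriction map $F_0\to E'$ is injective. By the Hahn--Banach
theorem there is a subspace $F$ of $X'$ containing $F_0$ for which the restriction
map $F\to E'$ is bijective. Let $P$ be the projection onto $E$ along the common
kernel of the elements of $F$.
\end{proof}

\subsection{Pole assignment}
We need the pole assignment theorem of linear control theory, due to W.~M.~Wonham
\cite{Wonham} and M.~Heymann \cite{Heymann}. We recall the standard proof.

\begin{lemma}\label{lem:poles}
Let $A$ be a linear map on a vector space $E$ of dimension $m\in\N$, and let $V$ be
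a subspace contained in no proper $A$-invariant subspace of $E$. For every monic
polynomial $M$ of degree $m$ there is a linear map $\Phi\colon E\to V$ such that the
minimal polynomial of $A+\Phi$ is $M$.
\end{lemma}
\begin{proof}
Take $0\neq x_1\in V$ and, for as long as possible, choose $x_{i+1}\in Ax_i+V$
outside $\Span\{x_1,\ldots,x_i\}$. When this stops, the span of the chosen vectors
contains $V$ and is $A$-invariant. So we have a basis $x_1,\ldots,x_m$ of $E$, and
there is $\Phi_1\colon E\to V$ such that $A_1=A+\Phi_1$ satisfies $A_1x_i=x_{i+1}$
for $i<m$. Let $\psi$ be the last coordinate functional of this basis and put
\[
 A_2=A_1-(\psi M(A_1))\otimes x_1.
\]
We have $\psi(A_1^ix_1)=0$ for $i<m-1$ and $\psi(A_1^{m-1}x_1)=1$. Hence
$\psi A_2^i=\psi A_1^i$ for $i<m$ and $\psi A_2^m=\psi A_1^m-\psi M(A_1)$, so that
$\psi M(A_2)=0$. The functionals $\psi A_2^i$, $0\leq i<m$, form a basis of $E'$.
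Therefore $M(A_2)=0$, and no non-zero polynomial of smaller degree annihilates
$A_2$.
\end{proof}

\section{The strategy}\label{sec:strategy}
We split the task in two. Every non-zero vector should be cyclic for $T$, and
polynomials in $T$ should be pointwise limits of powers of $T$. The idea of passing
from cyclic to hypercyclic vectors in this way comes from Read \cite{Read88}; see
also \cite{GR,Gol13}. Instead of defining $T$ on a basis, we obtain it from the
Baire category theorem, in a metric which controls all powers of an automorphism.

\begin{definition}
For automorphisms $S,T$ of $X$ and $n\in\N$ let
\[
 \rho_n(S,T)=\max\{[S^j-T^j]_k: |j|\leq n,\ 1\leq k\leq n\},\qquad
 \rho(S,T)=\sum_{n=1}^\infty2^{-n}\min\{1,\rho_n(S,T)\}.
\]
Let $\cF$ be the set of automorphisms $S$ such that $S-I$ has finite rank, and let
$\cM$ be the closure of $\cF$ in the set of all automorphisms with respect to the
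metric $\rho$.
\end{definition}

Note that for every polynomial $q$ and every $k\in\N$,
\begin{equation}\label{eq:polycont}
 [q(T)-q(S)]_k\to0\quad\text{as}\quad\rho(T,S)\to0.
\end{equation}

\begin{lemma}\label{lem:complete}
The metric space $\cM$ is complete, and $T\mapsto T^{-1}$ is an isometry of $\cM$
onto itself.
\end{lemma}
\begin{proof}
Let $(S_a)$ be a Cauchy sequence. For each $j\in\Z$ the sequence $(S_a^j)$ converges
pointwise. By the Banach--Steinhaus theorem it is equicontinuous and its limit $T_j$
is an operator. Equicontinuity gives $T_iT_j=T_{i+j}$, and $T_0=I$. So $T=T_1$ is an
automorphism and $T_j=T^j$. Moreover
$\rho_n(S_a,T)\leq\sup_{b\geq a}\rho_n(S_a,S_b)\to0$ for every $n$. The second claim
holds because inversion preserves both $\rho$ and $\cF$.
\end{proof}

\begin{definition}
Let $k,R\in\N$.
\begin{enumerate}
\item For a polynomial $q$ with $q(1)=1$ and $q(0)\neq0$, let $\cA(q,k,R)$ be the
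set of all $T\in\cM$ such that $[T^m-q(T)]_k<1/R$ for some $m\in\N$.
\item For $f\in X'$ put
\[
 B(f,k,R)=\{x\in X:f(x)=1,\ \|x\|_{k+1}\leq R\}.
\]
For $y\in X$, let $\cB(f,y,k,R)$ be the interior in $\cM$ of the set of all $T$ with
the following property: for each $x\in B(f,k,R)$ there is a polynomial $p$ with
$p(1)=0$ and $\|p(T)x-y\|_k<1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:strategy}
Suppose that all the sets $\cA(q,k,R)$ and $\cB(f,y,k,R)$ are dense in $\cM$. Then,
for all $T$ in a dense $G_\delta$ subset of $\cM$, every non-zero vector is
hypercyclic for $T$ and for $T^{-1}$.
\end{proposition}
\begin{proof}
Let $Y$ be a countable dense subset of $X$. There is a countable set $F\subset X'$
separating the points of $X$: for each $y\in Y$ and $k\in\N$ take a functional with
$\|f\|_k^*\leq1$ and $f(y)=\|y\|_k$. Let $\cQ$ be the set of polynomials $q$ with
$q(1)=1$ and $q(0)\neq0$ whose coefficients have rational real and imaginary parts.
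The sets $\cA(q,k,R)$ are open by \eqref{eq:polycont}. Hence the intersection $\cR$
of all $\cA(q,k,R)$ and $\cB(f,y,k,R)$ with $q\in\cQ$, $f\in F$, $y\in Y$ and
$k,R\in\N$ is a dense $G_\delta$ set.

Let $T\in\cR$ and $x\neq0$. Choose $f\in F$ with $f(x)\neq0$. For each $k$ the
vector $x/f(x)$ lies in $B(f,k,R)$ for some $R$. It follows that
$\{p(T)x:p(1)=0\}$ is dense in $X$. So is its translate $\{q(T)x:q(1)=1\}$, and
therefore so is $\{q(T)x:q\in\cQ\}$. For $q\in\cQ$ and $k,R\in\N$ there is $m\in\N$
with
\[
 \|T^mx-q(T)x\|_k\leq\|x\|_{k+1}/R.
\]
Thus $q(T)x$ lies in the closure of the orbit of $x$, and $x$ is hypercyclic for
$T$. By Lemma~\ref{lem:complete}, the set $\{T\in\cR:T^{-1}\in\cR\}$ is again a dense
$G_\delta$ set.
\end{proof}

\begin{remark}\label{rem:dense}
Since $\rho\leq\rho_n+2^{-n}$, a subset of $\cM$ is dense provided that for all
$S\in\cF$, $n\in\N$ and $\eps>0$ it contains some $\widetilde S$ with
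$\rho_n(\widetilde S,S)<\eps$.
\end{remark}

\section{Choosing the vectors}
The next lemma takes the place of a basis. It is the only point at which
\eqref{eq:allkernels} is used.

\begin{lemma}\label{lem:chain}
Let $P$ be a finite rank projection, let $\ell_1,\ldots,\ell_L$ be non-negative
integers, $n\in\N$ and $\delta>0$. There is a biorthogonal system
$(v_i,g_i)_{i=1}^L$, disjoint from $P$, such that:
\begin{enumerate}
\item $v_i\in Z_{\ell_i}$ and $\|g_i\|^*_{\ell_i+1}\leq\delta$ for every $i$;
\item $[g_i\otimes v_j]_k\leq\delta$ whenever $i<j$, $\ell_i\leq\ell_j+1$ and
$1\leq k\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose the pairs in the order $i=L,L-1,\ldots,1$. Suppose that those with indices
$j>i$ are fixed. The subspace
\[
 G=Z_{\ell_i}\cap\ker P\cap\bigcap_{j>i}\ker g_j
\]
has finite codimension in $Z_{\ell_i}$. By \eqref{eq:allkernels}, its image in the
normed space $(X/Z_{\ell_i+1},\|\cdot\|_{\ell_i+1})$ is infinite-dimensional. Take
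$v\in G$ whose image lies outside the image of the finite-dimensional space
$E=PX+\Span\{v_j:j>i\}$. The Hahn--Banach theorem gives $g\in X'$ with
$\|g\|^*_{\ell_i+1}<\infty$, $g(v)=1$ and $g|_E=0$. Put $v_i=tv$ and $g_i=g/t$, with
$t>0$ so large that
\[
 \|g_i\|^*_{\ell_i+1}\leq\delta\quad\text{and}\quad
 \|g_i\|^*_{\ell_i+1}\|v_j\|_n\leq\delta\quad\text{for all }j>i.
\]
It remains to check (2). If $k\leq\ell_j$, then $v_j\in Z_k$ and
$[g_i\otimes v_j]_k=0$. Otherwise $k\geq\ell_j+1\geq\ell_i$, and
$[g_i\otimes v_j]_k\leq\|g_i\|^*_{k+1}\|v_j\|_k
\leq\|g_i\|^*_{\ell_i+1}\|v_j\|_n\leq\delta$.
\end{proof}

\section{Construction of the perturbations}
We attach to a given automorphism long chains of vectors which start in $Z_n$, pass
slowly through the larger kernels and end at prescribed vectors. Slow chains of this
kind appear in \cite{GP} and \cite{Menet21}. The additional point here is that an
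arbitrary operator with values in the span of the initial vectors can then be added
without affecting $\rho_n$.

\begin{proposition}\label{prop:wires}
Let $S\in\cF$ be carried by $P$, let $y_1,\ldots,y_r\in PX$, $n\in\N$ and $\eps>0$,
and let $L>2n(n+1)$ be an odd integer. There is a biorthogonal system
$(v_{s,i},g_{s,i})$, $1\leq s\leq r$, $1\leq i\leq L$, disjoint from $P$, with the
following property. Put
\[
 v_{s,L+1}=y_s,\qquad
 \widehat P=P+\sum_{s=1}^r\sum_{i=1}^Lg_{s,i}\otimes v_{s,i},\qquad
 V=\Span\{v_{1,1},\ldots,v_{r,1}\},
\]
and let $\widehat S$ be the operator carried by $\widehat P$ which equals $S$ on $PX$
and satisfies, for $1\leq i\leq L$,
\begin{equation}\label{eq:wire}
 \widehat Sv_{s,i}=
 \begin{cases}
  v_{s,i}+v_{s,i+1},& i\text{ odd};\\
  v_{s,i}+v_{s,i+1}+v_{s,i+2},& i\text{ even}.
 \end{cases}
\end{equation}
Then $\widehat S\in\cF$, and $\rho_n(\widehat S+\Phi,S)<\eps$ for every operator
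$\Phi\colon X\to V$ such that $\widehat S+\Phi$ is an automorphism.
\end{proposition}
\begin{proof}
Let $\ell_i=\lfloor(L-i)/(2n)\rfloor$ for $1\leq i\leq L$. Then
\begin{equation}\label{eq:levels}
 \ell_i\leq\ell_{i'}+1\ \text{ if }i<i'\leq i+2n,\qquad
 \ell_i=0\ \text{ if }i+2n>L,\qquad
 \ell_i\geq n\ \text{ if }i\leq2n+1.
\end{equation}
Apply Lemma~\ref{lem:chain} to $r$ consecutive copies of the sequence
$\ell_1,\ldots,\ell_L$, with a number $\delta>0$ to be fixed below. Call the pairs
belonging to the $s$-th copy $(v_{s,i},g_{s,i})$.

The operator $\widehat S$ is invertible on $PX$ and induces a unipotent map on
$\widehat PX/PX$. So $\widehat S\in\cF$. From \eqref{eq:wire} we get
\begin{equation}\label{eq:wireinv}
 \widehat S^{-1}v_{s,i}=
 \begin{cases}
  v_{s,i}-v_{s,i+1},& i\text{ even},\ i<L;\\
  v_{s,i}-v_{s,i+1}+v_{s,i+2},& i\text{ odd},\ i<L;\\
  v_{s,L}-S^{-1}y_s,& i=L.
 \end{cases}
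\end{equation}
Thus $\widehat S$ and $\widehat S^{-1}$ advance the second index by at most two. By
induction, for $|j|\leq n$ and $i\leq L$,
\begin{equation}\label{eq:iterates}
 \widehat S^jv_{s,i}-v_{s,i}
 =\sum_{i<i'\leq\min\{L,i+2n\}}c_{j,i,i'}v_{s,i'}+z_{j,s,i},
\end{equation}
where $z_{j,s,i}\in PX$, and $z_{j,s,i}=0$ if $i+2n\leq L$. The scalars $c_{j,i,i'}$
and the vectors $z_{j,s,i}$ are determined by $S$, $L$ and $y_1,\ldots,y_r$. They do
not depend on $\delta$ or on the biorthogonal system. We also have
\[
 \widehat S^j-S^j=\sum_{s=1}^r\sum_{i=1}^L
 g_{s,i}\otimes(\widehat S^jv_{s,i}-v_{s,i}),
\]
because both sides vanish on $PX$ and on $\ker\widehat P$, and they agree on every
$v_{s,i}$ with $i\leq L$.

Let $k\leq n$. By \eqref{eq:levels} and Lemma~\ref{lem:chain}(2),
$[g_{s,i}\otimes v_{s,i'}]_k\leq\delta$ for all $i'$ occurring in
\eqref{eq:iterates}. If $z_{j,s,i}\neq0$, then $\ell_i=0$, and
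Lemma~\ref{lem:chain}(1) gives
$[g_{s,i}\otimes z_{j,s,i}]_k\leq\delta\|z_{j,s,i}\|_n$. Hence
$\rho_n(\widehat S,S)\leq C\delta$ with $C$ independent of $\delta$. We fix $\delta$
so that $C\delta<\eps$.

Now let $\widetilde S=\widehat S+\Phi$ be as in the statement. By \eqref{eq:levels}
and \eqref{eq:iterates}, $\widehat S^iV\subset Z_n$ for $|i|\leq n$. For
$1\leq j\leq n$ we have
\[
 \widetilde S^j-\widehat S^j=\sum_{i=0}^{j-1}\widehat S^i\Phi\widetilde S^{j-1-i},
 \qquad
 \widetilde S^{-j}-\widehat S^{-j}
 =-\sum_{i=1}^{j}\widehat S^{-i}\Phi\widetilde S^{i-1-j}.
\]
Both operators take their values in $Z_n$. So $\rho_n(\widetilde S,\widehat S)=0$,
and $\rho_n(\widetilde S,S)<\eps$.
\end{proof}

\begin{remark}
The pattern in \eqref{eq:wire} makes both the matrix of a chain and its inverse
banded, as is the case for the five-diagonal unitary matrices of \cite{CMV}. The
inverse of an ordinary Jordan block would reach the end of the chain in one step.
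\end{remark}

\section{Powers}
The freedom in the choice of $\Phi$ allows us to prescribe the minimal polynomial.

\begin{proposition}\label{prop:minimal}
Let $S\in\cF$ be carried by $P\neq0$, and let $n\in\N$ and $\eps>0$. There are
arbitrarily large integers $m$ with the following property. For every monic
polynomial $M$ of degree $m$ with $M(0)\neq0$ there is $\widetilde S\in\cF$, carried
by a projection $\widehat P$ of rank $m$ extending $P$, such that
$\rho_n(\widetilde S,S)<\eps$ and the restriction of $\widetilde S$ to $\widehat PX$
has minimal polynomial $M$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:wires} to a basis $y_1,\ldots,y_r$ of $PX$ and any large
odd $L$. Then $\widehat P$ has rank $m=r(L+1)$. Let $G\subset\widehat PX$ be an
$\widehat S$-invariant subspace containing $V$. Being finite-dimensional, it is also
invariant for $\widehat S^{-1}$. By \eqref{eq:wire} and \eqref{eq:wireinv},
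\[
 v_{s,i+1}=(\widehat S-I)v_{s,i}\ \text{ for odd }i\leq L,\qquad
 v_{s,i+1}=(I-\widehat S^{-1})v_{s,i}\ \text{ for even }i<L.
\]
So $G$ contains all the vectors $v_{s,i}$, including $v_{s,L+1}=y_s$, and
$G=\widehat PX$. Lemma~\ref{lem:poles} gives $\Phi\colon\widehat PX\to V$ such that
$\widetilde S=\widehat S+\Phi\widehat P$ has minimal polynomial $M$ on $\widehat PX$.
This operator is carried by $\widehat P$, and it is an automorphism because
$M(0)\neq0$. The estimate follows from Proposition~\ref{prop:wires}.
\end{proof}

\begin{corollary}\label{cor:powers}
Each set $\cA(q,k,R)$ is dense in $\cM$.
\end{corollary}
\begin{proof}
Given $S\in\cF$, $n$ and $\eps$, use Lemma~\ref{lem:proj} and
Proposition~\ref{prop:minimal} with $m>\deg q$ and $M(t)=t^m-q(t)$. This is allowed
since $M(0)=-q(0)\neq0$. The operator $M(\widetilde S)$ vanishes on $\widehat PX$. On
$\ker\widehat P$ it is multiplication by $M(1)=0$. Hence
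$\widetilde S^m=q(\widetilde S)$ on $X$, and $\widetilde S\in\cA(q,k,R)$.
\end{proof}

\section{Cyclic vectors}\label{sec:cyclic}
The following proof is a finite-dimensional form of Read's argument \cite{Read85}.
We build a Jordan block whose last vectors approximate its first ones. As in
\cite{Menet21}, the errors of this approximation are taken in $Z_k$, and as in
\cite{GP}, the vectors are normalized before compactness is used.

\begin{proposition}\label{prop:cyclic}
Each set $\cB(f,y,k,R)$ is dense in $\cM$.
\end{proposition}
\begin{proof}
Let $S\in\cF$, $n\in\N$ and $\eps>0$. We will find $\widetilde S\in\cB(f,y,k,R)$ with
$\rho_n(\widetilde S,S)<2\eps$. By Lemma~\ref{lem:proj} and
Proposition~\ref{prop:minimal}, applied with $M$ a power of $t-1$, it is enough to do
so when $S$ is carried by a projection $P$ such that $Py=y$, $fP=f$, and $PX$ has a
basis $u_1,\ldots,u_d$ with
\[
 (S-I)u_i=u_{i+1}\quad(i<d),\qquad(S-I)u_d=0.
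\]

\emph{Step 1: a second copy of the block.} Apply Lemma~\ref{lem:chain} with $L=d$ and
$\ell_1=\cdots=\ell_d=k$. We get a system $(w_i,h_i)_{i=1}^d$, disjoint from $P$,
with $w_i\in Z_k$ and $\|h_i\|^*_{k+1}\leq\delta$. The operator
\[
 S_1=S+\sum_{i<d}h_i\otimes w_{i+1}
\]
belongs to $\cF$ and is carried by $P_1=P+\sum_ih_i\otimes w_i$. For every $j\in\Z$,
\[
 S_1^j-S^j=\sum_{1\leq i<i'\leq d}\binom{j}{i'-i}h_i\otimes w_{i'}.
\]
By Lemma~\ref{lem:chain}(2) we can therefore take $\delta$ so small that
\begin{equation}\label{eq:delta}
 \rho_n(S_1,S)<\eps\quad\text{and}\quad\delta R\sum_{i=1}^d|f(u_i)|\leq\frac12.
\end{equation}
Put $z_i=u_i+w_i$ and $W=\Span\{z_1,\ldots,z_d\}$. Since $y\in PX$ and $w_i\in Z_k$,
there is $y'\in W$ with $\|y'-y\|_k=0$.

\emph{Step 2: joining the blocks.} Apply Proposition~\ref{prop:wires} to $S_1$ and
$P_1$, with $r=1$ and $y_1=z_1$. We get vectors $v_1,\ldots,v_L$, a projection
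$\widehat P$ and an operator $\widehat S$. The space $E=\widehat PX$ has the ordered
basis
\[
 (b_1,\ldots,b_m)=(u_1,\ldots,u_d,\ v_1,\ldots,v_L,\ z_1,\ldots,z_d).
\]
Let $\varphi\in X'$ vanish on $\ker\widehat P$ and on all these vectors except $u_d$,
with $\varphi(u_d)=1$. Put $\widetilde S=\widehat S+\varphi\otimes v_1$ and
$D=\widetilde S-I$. Then $Du_i=u_{i+1}$ and $Dz_i=z_{i+1}$ for $i<d$, while
$Du_d=v_1$ and $Dz_d=0$. Together with \eqref{eq:wire} this gives
\begin{equation}\label{eq:jordan}
 Db_i\in b_{i+1}+\Span\{b_{i'}:i'>i+1\}\quad(i<m),\qquad Db_m=0.
\end{equation}
As $\widetilde S$ is carried by $\widehat P$, it follows that $\widetilde S\in\cF$.
By Proposition~\ref{prop:wires} and \eqref{eq:delta}, $\rho_n(\widetilde S,S)<2\eps$.

Let $z\in E\setminus W$. Its first non-zero coordinate has an index $i\leq d+L$. By
\eqref{eq:jordan}, the vectors $Dz,D^2z,\ldots$ span
$\Span\{b_{i+1},\ldots,b_m\}$, which contains $y'$. Hence
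\begin{equation}\label{eq:reach}
 \text{for every $z\in E\setminus W$ there is a polynomial $p$ with $p(1)=0$ and
 $\|p(\widetilde S)z-y\|_k=0$.}
\end{equation}

\emph{Step 3: uniformity.} Fix a norm $|\cdot|$ on $E$ and let
$\Pi=\sum_ih_i\otimes z_i$. This is a projection onto $W$, and $\Pi\widehat P=\Pi$.
Let $x\in B(f,k,R)$ and $z=\widehat Px$. Then $|h_i(x)|\leq\delta R$, so
$|\Pi z|\leq C_1$ with $C_1$ independent of $x$. From $fP=f$ we get $f(z)=f(x)=1$ and
$f(z_i)=f(u_i)$. So \eqref{eq:delta} gives $|f(z-\Pi z)|\geq1/2$. Consequently
\[
 t(x):=|z-\Pi z|\geq1/C_2
\]
with $C_2>0$ independent of $x$. Thus $z/t(x)$ belongs to the compact set
\[
 K=\{u\in E:|u-\Pi u|=1,\ |\Pi u|\leq C_1C_2\},
\]
which is disjoint from $W$. By \eqref{eq:reach} and compactness there are polynomials
$p_1,\ldots,p_J$ vanishing at $1$ such that each $u\in K$ satisfies
$\|p_i(\widetilde S)u-y\|_k<1/2$ for some $i$.

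By \eqref{eq:polycont}, all $T$ in a neighborhood of $\widetilde S$ satisfy
\[
 [p_i(T)-p_i(\widetilde S)]_k\leq\frac1{2C_2R}\quad\text{for }i=1,\ldots,J.
\]
Take such a $T$ and $x\in B(f,k,R)$. Choose $i$ for $u=\widehat Px/t(x)$, and put
$p=p_i/t(x)$. Since $p(1)=0$, the operator $p(\widetilde S)$ vanishes on
$\ker\widehat P$, and so $p(\widetilde S)x=p_i(\widetilde S)u$. Therefore
\[
 \|p(T)x-y\|_k\leq\|p_i(\widetilde S)u-y\|_k
 +\frac{[p_i(T)-p_i(\widetilde S)]_k\,\|x\|_{k+1}}{t(x)}<\frac12+\frac12=1.
\]
This shows that $\widetilde S\in\cB(f,y,k,R)$.
\end{proof}

\section{Automorphisms without non-trivial invariant subsets}
We can now classify the spaces without a continuous norm.

\begin{theorem}\label{thm:main}
For a real or complex Fréchet space $X$ without a continuous norm the following are
equivalent.
\begin{enumerate}
\item There is an automorphism $T$ of $X$ such that every non-zero vector is
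hypercyclic for $T$ and for $T^{-1}$.
\item There is an operator on $X$ without non-trivial invariant subsets.
\item There is an operator on $X$ without non-trivial invariant subspaces.
\item $X$ is separable and is not isomorphic to $\omega\times Y$ for any Fréchet
space $Y$ with a continuous norm.
\item $X$ is separable and satisfies \eqref{eq:kernels}.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. An operator as in (3)
has a cyclic vector, which makes $X$ separable. So
(3)$\Rightarrow$(4)$\Rightarrow$(5) by Theorem~\ref{thm:menet}. Assume (5). By
Corollary~\ref{cor:powers} and Proposition~\ref{prop:cyclic}, the hypothesis of
Proposition~\ref{prop:strategy} holds. Since $\cM$ is non-empty, (1) follows.
\end{proof}

\begin{corollary}
Each of the following spaces has an automorphism $T$ such that neither $T$ nor
$T^{-1}$ has a non-trivial invariant subset:
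\begin{enumerate}
\item $C^\infty(\Omega)$, $C(\Omega)$ and $L^p_{\mathrm{loc}}(\Omega)$, for a
non-empty open set $\Omega\subset\R^d$ and $1\leq p<\infty$;
\item $Y^\N$, for a separable infinite-dimensional Fréchet space $Y$ not isomorphic
to $\omega$.
\end{enumerate}
\end{corollary}
\begin{proof}
These spaces are separable, so we only need to check \eqref{eq:kernels}. In (1), use
the seminorms given by a compact exhaustion $(K_k)$ of $\Omega$ such that
$K_{k+1}\setminus K_k$ contains an open ball. The test functions supported in this
ball form an infinite-dimensional subspace of $Z_k$ which meets $Z_{k+1}$ only in
$0$. In (2), some continuous seminorm on $Y$ has a kernel of infinite codimension,
since otherwise $Y\cong\omega$. Let $(p_k)$ be an increasing fundamental sequence for
$Y$ starting with this seminorm, and put $\|(y_i)\|_k=\max_{i\leq k}p_k(y_i)$. The
$(k+1)$-st coordinate maps $Z_k/Z_{k+1}$ onto $Y/\ker p_{k+1}$.
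\end{proof}

\section{A space with a continuous norm on which every operator has an invariant subspace}
\label{sec:kothe}
This section is independent of Sections~\ref{sec:strategy}--\ref{sec:cyclic}.

\subsection{The space \texorpdfstring{$\Lambda$}{Lambda}}
For $k\geq0$ and $n\in\N$ put $a_{k,n}=\exp(n^{n^2+k})$, and let
\[
 \Lambda=\Big\{x\in\K^\N:|x|_k=\sum_{n=1}^\infty|x_n|a_{k,n}<\infty
 \text{ for every }k\geq0\Big\}.
\]
Every $|\cdot|_k$ is a norm, and the unit vectors $e_n$ form a basis. The numbers
$a_{k,n}$ are non-decreasing in both indices, and
\begin{equation}\label{eq:matrix}
 a_{k+1,n}=a_{k,n}^n,\qquad a_{k,n-1}\leq a_{0,n}\ \text{ if }n\geq2\text{ and }
 k\leq2(n-1).
\end{equation}
Since $\sum_na_{k,n}/a_{k+1,n}<\infty$ for every $k$, the space $\Lambda$ is nuclear.
In particular it is not normable, and its bounded sets are relatively compact.

\begin{definition}
A sequence $(r_n)$ of non-negative numbers is moderate if, for some $k$, we have
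$r_n\leq a_{k,n}$ for all large $n$. It is negligible if, for every $k$, we have
$r_n\leq1/a_{k,n}$ for all large $n$.
\end{definition}
The following rules are consequences of the first formula in \eqref{eq:matrix} and of
monotonicity. Both classes are closed under sums. The sequence $(3^n)$ is moderate. A
product of two moderate sequences is moderate, and a product of a moderate and a
negligible sequence is negligible. If $(r_n)$ is moderate, so are $(r_n^n)$ and
$(\max_{j\leq n}r_j)$. If $(r_n)$ is negligible, so are $(r_n^{1/n})$ and
$(\sum_{j\geq n}r_j)$.

\subsection{Matrices of operators on \texorpdfstring{$\Lambda$}{Lambda}}
The matrix $(t_{ij})$ of an operator $T$ is defined by $Te_j=\sum_it_{ij}e_i$. We say
that a matrix is dominated by a pair of sequences $(\mu,\nu)$ if
$|t_{ij}|\leq\mu_j$ for $i\leq j$ and $|t_{ij}|\leq\nu_i$ for $i>j$. The next lemma
reflects the familiar fact that operators on very lacunary Köthe spaces are compact
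perturbations of diagonal operators.

\begin{lemma}\label{lem:matrices}
\begin{enumerate}
\item The matrix of every operator on $\Lambda$ is dominated by a pair $(\mu,\nu)$
with $\mu$ moderate and $\nu$ negligible.
\item The matrices dominated by a fixed such pair define an equicontinuous family of
operators on $\Lambda$. For sequences in this family, entrywise convergence implies
pointwise convergence.
\item If the diagonal $(|t_{nn}|)$ of an operator $T$ is negligible, then there are
$l$ and constants $C_k$ such that $|Tx|_k\leq C_k|x|_l$ for all $k$ and $x$. In
particular, $T$ is compact: it maps a neighborhood of zero onto a relatively compact
set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $k$, continuity gives $l$ and $C$ such that
$|t_{ij}|a_{k+1,i}\leq Ca_{l,j}$ for all $i,j$. So $\max_{i\leq j}|t_{ij}|$ is
moderate in $j$. For large $i$, \eqref{eq:matrix} gives
\[
 \max_{j<i}|t_{ij}|\leq\frac{Ca_{l,i-1}}{a_{k+1,i}}
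 \leq\frac{Ca_{0,i}}{a_{k,i}^i}\leq\frac1{a_{k,i}}.
\]

(2) We have $|Te_j|_k\leq j\mu_ja_{k,j}+\sum_i\nu_ia_{k,i}\leq Ca_{l,j}$, where $C$
and $l$ depend only on $k$, $\mu$ and $\nu$. Hence $|Tx|_k\leq C|x|_l$. By dominated
convergence, entrywise convergence implies convergence at each $e_j$, and
equicontinuity extends this to all of $\Lambda$.

(3) Choose $l$ such that $j\mu_ja_{0,j}\leq a_{l,j}$ for large $j$. For each $k$ and
all large $j$, \eqref{eq:matrix} gives
\[
 |Te_j|_k\leq j\mu_ja_{k,j-1}+|t_{jj}|a_{k,j}+\sum_i\nu_ia_{k,i}
 \leq a_{l,j}+1+\sum_i\nu_ia_{k,i}.
\]
So $|Te_j|_k\leq C_ka_{l,j}$ for all $j$.
\end{proof}

Compact operators are handled by H.~M.~Hilden's proof of Lomonosov's theorem
\cite{Michaels}, which we repeat in our setting.

\begin{lemma}\label{lem:compact}
Let $A$ be an operator on $\Lambda$ such that $|Ax|_k\leq C_k|x|_l$ for a fixed $l$
and all $k$ and $x$. Then $A$ has a non-trivial invariant subspace.
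\end{lemma}
\begin{proof}
Suppose not. Then $A\neq0$ and every non-zero vector is cyclic. Let $\Lambda_l$ be
the completion of $(\Lambda,|\cdot|_l)$. The operator $A$ extends to a compact
operator $\bar A$ on the Banach space $\Lambda_l$, with values in $\Lambda$. Choose
$x_0\in\Lambda$ with $|Ax_0|_l>C_l$, so that $|x_0|_l>1$, and let
$U=\{x\in\Lambda:|x-x_0|_l<1\}$. The closure of $A(U)$ in $\Lambda$ is compact and
does not contain $0$. So there are polynomials $p_1,\ldots,p_J$ such that each of its
points is sent into $U$ by some $p_i(A)$. By induction, for each $n$ there are indices
with $p_{i_n}(A)\cdots p_{i_1}(A)A^nx_0\in U$. With $C=\max_i\|p_i(\bar A)\|$ this
gives
\[
 0<|x_0|_l-1\leq C^n\|\bar A^n\|\,|x_0|_l\quad\text{for every }n.
\]
Hence $\bar A$ (complexified, if $\K=\R$) has a positive spectral radius, and
therefore a non-zero eigenvalue. The corresponding eigenvector, or its real and
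imaginary parts, lie in the range of $\bar A$ and hence in $\Lambda$. We obtain an
invariant subspace of $\Lambda$ of dimension one or two, a contradiction.
\end{proof}

\subsection{Splitting the spectrum}
For a complex $n\times n$ matrix $A$, let $\|A\|$ be the Euclidean operator norm and
$\sigma(A)$ the set of eigenvalues. The product of the singular values of $z-A$ is
$|\det(z-A)|$. Hence, for $z\notin\sigma(A)$,
\begin{equation}\label{eq:resolvent}
 \|(z-A)^{-1}\|\leq\frac{(|z|+\|A\|)^{n-1}}{\dist(z,\sigma(A))^n}.
\end{equation}
If moreover $z\in\sigma(B)$, then $\|A-B\|\,\|(z-A)^{-1}\|\geq1$. This yields
L.~Elsner's bound \cite{Elsner} for the Hausdorff distance:
\begin{equation}\label{eq:elsner}
 d_H(\sigma(A),\sigma(B))\leq(\|A\|+\|B\|)^{1-1/n}\|A-B\|^{1/n}.
\end{equation}

\begin{proposition}\label{prop:dichotomy}
Let $T$ be an operator on $\Lambda$ with matrix $(t_{ij})$. Then either
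$(|t_{nn}-\lambda|)$ is negligible for some $\lambda\in\K$, or $T$ commutes with a
continuous projection different from $0$ and $I$.
\end{proposition}
\begin{proof}
Let $T_n=(t_{ij})_{i,j\leq n}$, $d_n=t_{nn}$ and $\sigma_n=\sigma(T_n)$. For $n\geq2$
let $U_n$ be obtained from $T_n$ by replacing the entries $t_{nj}$, $j<n$, by zeros.
Then $U_n$ is block upper triangular with diagonal blocks $T_{n-1}$ and $d_n$. By
Lemma~\ref{lem:matrices}(1), the sequences $\|T_n\|$ and $\|U_n\|$ are moderate and
$\|T_n-U_n\|$ is negligible. By \eqref{eq:elsner}, the sequence
\[
 \eta_n=d_H(\sigma_n,\sigma(U_n))=d_H(\sigma_n,\sigma_{n-1}\cup\{d_n\})
\]
is negligible. Put $r_n=\max\{|z-d_n|:z\in\sigma_n\}$.

Suppose first that $(r_n)$ is negligible. A point of $\sigma_n$ lies within
$\eta_{n+1}$ of a point of $\sigma_{n+1}$, so
$|d_{n+1}-d_n|\leq r_n+\eta_{n+1}+r_{n+1}$. This sequence is negligible. Hence $(d_n)$
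converges to some $\lambda\in\K$, and $(|d_n-\lambda|)$ is negligible.

From now on suppose that there is $k$ such that $r_m>1/a_{k,m}$ for infinitely many
$m$. Put
\[
 \gamma_n=\frac{3^{-n}}{a_{k,n}},\qquad
 \mu_n=\left(\frac{4(1+2\|U_n\|+\|T_n\|)}{\gamma_n}\right)^n,\qquad
 \nu_n=\mu_n^2\|T_n-U_n\|.
\]
Then $\gamma_n\leq\gamma_{n-1}/3$, the sequences $(1/\gamma_n)$ and $(\mu_n)$ are
moderate, and $(\nu_n)$ is negligible. Fix $m\geq2$ such that
\begin{equation}\label{eq:m}
 r_m>\frac1{a_{k,m}},\qquad\eta_n\leq\frac{\gamma_n}4\ \text{ for all }n\geq m,
 \qquad m\sum_{n>m}\nu_n<1.
\end{equation}

\emph{Step 1: partitions.} For $n\geq m$ we split $\sigma_n$ into non-empty sets
$\alpha_n$ and $\beta_n$ with $\dist(\alpha_n,\beta_n)\geq\gamma_n$.

There are at most $m$ numbers $|z-d_m|$ with $z\in\sigma_m$. The largest is $r_m$ and
the smallest is at most $\eta_m\leq r_m/2$. So two consecutive ones differ by at least
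$r_m/(2m)\geq\gamma_m$. Let $\alpha_m$ and $\beta_m$ consist of the points of
$\sigma_m$ on the two sides of this gap.

Let $n>m$. Add $d_n$ to whichever of $\alpha_{n-1}$ and $\beta_{n-1}$ is nearer to it
(to $\alpha_{n-1}$ in case of a tie). This splits $\sigma(U_n)$ into sets
$\alpha_n'\supset\alpha_{n-1}$ and $\beta_n'\supset\beta_{n-1}$ with
\[
 \dist(\alpha_n',\beta_n')\geq\gamma_{n-1}/2\geq3\gamma_n/2.
\]
Let $\alpha_n$ and $\beta_n$ consist of the points of $\sigma_n$ at distance at most
$\eta_n$ from $\alpha_n'$ and from $\beta_n'$, respectively. These sets are non-empty,
they cover $\sigma_n$, and their distance is at least
$3\gamma_n/2-2\eta_n\geq\gamma_n$.

\emph{Step 2: spectral projections.} Let $Q_n$ be the Riesz projection of $T_n$
corresponding to $\alpha_n$, and for $n>m$ let $Q_n'$ be that of $U_n$ corresponding
to $\alpha_n'$. If $\K=\R$, then the $d_n$ are real, so all the sets above are
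symmetric about the real axis and these projections are real.

Let $n>m$, and let $\Gamma_n$ be the oriented boundary of the union of the discs of
radius $\gamma_n/2$ centered at the points of $\alpha_n'$. It surrounds
$\alpha_n\cup\alpha_n'$ and no point of $\beta_n\cup\beta_n'$, and its length is at
most $n\pi\gamma_n\leq2\pi$. Each $z\in\Gamma_n$ satisfies $|z|\leq\|U_n\|+1$ and lies
at distance at least $\gamma_n/4$ from $\sigma_n\cup\sigma(U_n)$. By
\eqref{eq:resolvent}, the resolvents of $T_n$ and $U_n$ have norm at most $\mu_n$ on
$\Gamma_n$. Integrating over $\Gamma_n$ and using the resolvent identity, we get
\begin{equation}\label{eq:riesz}
 \|Q_n'\|\leq\mu_n,\qquad\|Q_n-Q_n'\|\leq\nu_n.
\end{equation}
The resolvent of $U_n$ is block upper triangular, and its first diagonal block is the
resolvent of $T_{n-1}$. So $Q_n'$ is block upper triangular with first diagonal block
$Q_{n-1}$.

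\emph{Step 3: the limit.} Extend all finite matrices by zeros, and write
$Q_n=(q_{ij}^{(n)})$. For $n>m$ the matrix $Q_n-Q_{n-1}$ vanishes outside the
$n\times n$ corner. By \eqref{eq:riesz} its entries are bounded by $\nu_n$ in the
first $n-1$ columns, and by $\mu_n+\nu_n$ in the $n$-th column. Hence each
$q_{ij}^{(n)}$ converges to a limit $q_{ij}$. Moreover, with
$\bar\nu_i=\sum_{s\geq i}\nu_s$, we have for all $n\geq m$
\begin{align*}
 |q_{ij}^{(n)}|&\leq\bar\nu_i&&\text{if }i>j\text{ and }i>m,\\
 |q_{ij}^{(n)}|&\leq\mu_j+\bar\nu_j&&\text{if }i\leq j\text{ and }j>m,\\
 |q_{ij}^{(n)}-q_{ij}^{(m)}|&\leq\bar\nu_{m+1}&&\text{if }i,j\leq m.
\end{align*}
The sequence $(\bar\nu_i)$ is negligible. By Lemma~\ref{lem:matrices}(2), the
operators $Q_n$ are equicontinuous and converge pointwise to an operator $Q$ with
matrix $(q_{ij})$. By the same lemma the $T_n$ are equicontinuous and converge
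pointwise to $T$. From $Q_n^2=Q_n$ and $Q_nT_n=T_nQ_n$ we obtain $Q^2=Q$ and $QT=TQ$.

Finally, the trace of $Q_m$ is an integer between $1$ and $m-1$. By \eqref{eq:m} it
differs from $\sum_{i\leq m}q_{ii}$ by less than $1$. So this sum is neither $0$ nor
$m$, and $Q\neq0,I$.
\end{proof}

\begin{theorem}\label{thm:kothe}
The real or complex nuclear Köthe space $\Lambda$ is non-normable and has a continuous
norm. Every operator on $\Lambda$ is a scalar multiple of the identity plus a compact
operator, or commutes with a continuous projection different from $0$ and $I$. Every
operator on $\Lambda$ has a non-trivial invariant subspace.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:dichotomy} to an operator $T$. In the first case,
$T-\lambda I$ is compact by Lemma~\ref{lem:matrices}(3). By Lemma~\ref{lem:compact} it
has a non-trivial invariant subspace, which is also invariant for $T$. In the second
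case, the range of the projection is a non-trivial closed subspace invariant for $T$.
\end{proof}

\end{document}
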